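\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{enumitem}
\usepackage[round]{natbib}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RU}{f^{\mathrm{RU}}}
\newcommand{\ax}[3]{\par\medskip\noindent\textbf{Axiom #1} (#2)\textbf{.} #3\par\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Rational Bargaining:\\ Dispensing with Ordering and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peitler (2026) characterizes the relative utilitarian bargaining solution by two axioms on randomization, Pareto optimality, scale invariance, symmetry and weak independence of irrelevant alternatives. We strengthen this theorem in two directions. First, weak Pareto optimality suffices, and independence can be replaced by a contraction axiom that does not presuppose an ordering. Second, we drop symmetry and determine, for any number of agents, all continuous solutions that satisfy the other five axioms. They maximize a weighted sum of normalized utilities, with weights that depend on the problem only through the attainable level of welfare. Under contraction, the same description holds except in problems where a winner-take-all outcome is optimal, and this exception cannot be removed.
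\end{abstract}

\section{Introduction}

An arbitrator who settles a dispute can often use a lottery. If she maximizes expected utility, this option is worth nothing to her: no lottery beats her best outcome, and a lottery over best outcomes is as good as each of them. \citet{peitler} turns these two observations into axioms for bargaining solutions. His main theorem combines them with Pareto optimality, scale invariance, symmetry and a weak form of independence of irrelevant alternatives (IIA). The only solution that remains is the \emph{relative utilitarian} (RU) one, which rescales each agent's utility to run from 0 at disagreement to 1 at her best outcome, and maximizes the sum.

Two of these assumptions are demanding. Weak IIA is the choice axiom of \citet{arrow}, applied to problems with the same maximal utilities. It amounts to assuming that the arbitrator has a complete and transitive ranking, which is a large part of the rationality one hopes to derive. Symmetry excludes differences in bargaining power. It also drives the proof, because it supplies the ties to which the axioms on randomization are applied. In this paper, we ask what remains without these assumptions.

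Our first result is that the ranking need not be assumed. We require only \emph{weak contraction}: a selected outcome stays selected when its rivals are removed or made worse, provided that no agent's maximal utility changes. The RU solution is still the only one left, even with weak Pareto optimality. Symmetry can be relaxed as well. If the arbitrator merely regards an equal division as acceptable in symmetric convex problems, then everything she selects, in every problem, is RU-optimal.

Our second result replaces symmetry by continuity. \citet{peitler} shows by two-agent examples that dropping symmetry admits more than the RU solutions with fixed weights, and he adds two axioms to exclude these examples. We find all the continuous solutions. Each is given by a schedule that assigns bargaining weights to every level of welfare, subject to the condition that the resulting hyperplanes do not intersect. We call them \emph{implicit relative utilitarian} solutions. Almost all of this structure already follows from weak contraction. As there is then neither a ranking nor a symmetry to start from, we construct the ties by a fixed-point argument.

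Both results extend to the classical domain of convex problems. We also show by examples that the natural ways of weakening their hypotheses further do not work.

\subsection{Literature}

The model, the axioms on randomization and the theorem we strengthen are due to \citet{peitler}. The last step in the proof of our Theorem \ref{thm:ru} is his argument. Other characterizations of the RU solution are given by \citet{pivato} and \citet{baris} for convex problems, and by \citet{nakamura} for three or more agents. The latter uses a restricted form of Arrow's axiom, together with symmetry, continuity, separability and further invariance conditions.

Contraction goes back to \citet{chernoff}. He derives the equal-probability criterion for decisions under ignorance from postulates that include contraction, the irrelevance of dominated options, convexity and symmetry. He also imposes an independence postulate for mixtures, which we do not, and his contraction postulate is unrestricted. In bargaining, weakenings of Arrow's axiom are studied by \citet{xu} and \citet{nakada}. The latter characterize solutions that contain a weighted Nash solution, a conclusion similar in form to our Theorem \ref{thm:implicit}(ii). They combine unrestricted contraction with two expansion axioms.

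Flat but non-parallel indifference surfaces are familiar from the betweenness preferences of \citet{dekel} and \citet{chew}, and our implicit solutions have the functional form of Dekel's implicit expected utility. Welfare weights that depend on the level of welfare also appear in \citet{emy}. These papers start from an ordering, whereas we start from a choice rule that need not maximize one. Our fixed-point step is borrowed from the proofs of existence of competitive equilibrium by \citet{gale}, \citet{nikaido} and \citet{debreu}.

\section{Axiomatization}\label{sec:ax}

There are $n\ge2$ agents. A \emph{problem} is a compact set $S\subseteq\mathbb R^n_+$ that contains the disagreement point $0$ and satisfies $m_i(S):=\max_{u\in S}u_i>0$ for all $i$. The vector $m(S)$ is its \emph{utopian point}. A \emph{solution} $f$ selects a non-empty set $f(S)\subseteq S$ from each problem. We write $v\ge u$ if $v_i\ge u_i$ for all $i$, and $v\gg u$ if all these inequalities are strict. A set is \emph{symmetric} if it is invariant under permutations of coordinates. The RU solution is
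\[
\RU(S)=\argmax_{u\in S}\sum_{i=1}^n\frac{u_i}{m_i(S)}.
\]
\citet[Theorem 1]{peitler} shows that it is the only solution with the following six properties, in which $S$ and $T$ range over all problems.

\ax{NBR}{No Benefit of Randomization}{$f(S)\subseteq f(\conv S)$.}
\ax{CONV}{Convexity}{If $S$ is convex, then so is $f(S)$.}
\ax{PO}{Pareto Optimality}{If $u\in f(S)$, $v\in S$ and $v\ge u$, then $v=u$.}
\ax{INV}{Invariance}{$f(\alpha(S))=\alpha(f(S))$ for every map $\alpha$ that multiplies each coordinate by its own positive constant.}
\ax{WSYM}{Weak Symmetry}{A symmetric $S$ has a symmetric $f(S)$.}
\ax{WIIA}{Weak IIA}{If $T\subseteq S$, $m(T)=m(S)$ and $f(S)\cap T\neq\emptyset$, then $f(T)=f(S)\cap T$.}

We relax three of these axioms. Say that $S$ \emph{dominates} $T$ if for each $u\in T$ there is a $v\in S$ with $v\ge u$.

\ax{WC}{Weak Contraction}{If $S$ dominates $T$ and $m(T)=m(S)$, then $f(S)\cap T\subseteq f(T)$.}

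If utility is freely disposable, domination is the same as inclusion, and WC is one of the two inclusions in WIIA. It allows a rejected outcome to become acceptable in a smaller problem, even though an outcome that was selected over it is still available. For example, the solution that selects all Pareto optimal points satisfies WC but not WIIA.

\ax{WPO}{Weak Pareto Optimality}{If $u\in f(S)$, then no $v\in S$ has $v\gg u$.}
\ax{ESYM}{Ex-ante Symmetry}{If $S$ is symmetric and convex, then some point of $f(S)$ gives all agents the same utility.}

For single-valued solutions, ESYM is the symmetry axiom of \citet{nash}. Unlike WSYM, it never asks the arbitrator to declare a tie.

\begin{proposition}\label{prop:weaker}
PO and WIIA imply WC. CONV and WSYM imply ESYM.
\end{proposition}

\begin{proof}
Let $S$ dominate $T$ with $m(T)=m(S)$. The problem $R=\{x\ge0:x\le v\text{ for some }v\in S\}$ contains both and has the same utopian point. By PO, $f(R)\subseteq S$, so $f(R)=f(S)$ by WIIA. Applying WIIA to $T\subseteq R$ gives WC. For the second claim, average the permutations of a selected point.
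\end{proof}

Since $\RU$ satisfies all of the above axioms, Peitler's characterization is contained in part (ii) of the next theorem.

\begin{theorem}\label{thm:ru}
Let $f$ satisfy NBR, CONV, WPO, INV and WC.
\begin{enumerate}[label=(\roman*)]
\item If $f$ satisfies ESYM, then $f(S)\subseteq\RU(S)$ for every problem $S$.
\item $f$ satisfies WSYM if and only if $f=\RU$.
\end{enumerate}
\end{theorem}

We need some notation. Let $K=[0,1]^n$, $\one=(1,\dots,1)$ and $E=\{0,e_1,\dots,e_n\}$, where the $e_i$ are the unit vectors. For $u\in K$ and $\varepsilon\in[0,1]$, let $u^\varepsilon=u+\varepsilon(\one-u)$. A problem is \emph{normalized} if $m(S)=\one$. By INV, a solution is determined by its values on normalized problems, and we define all examples in this way. For normalized $S$, the set
\[
\hat S=\{x\ge0: x\le v\text{ for some }v\in\conv S\}
\]
is a convex normalized problem that contains $E$. In particular, it is the closure of its interior. Interiors are taken in $\mathbb R^n$.

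Let $\Delta=\{p\ge0:\sum_ip_i=1\}$. For $p\in\Delta$ and $t\in(0,1)$, define the \emph{budget set} and its \emph{frontier} by
\[
B(p,t)=\{u\in K:p\cdot u\le t\},\qquad F(p,t)=\{u\in K:p\cdot u=t\}.
\]
The budget set is normalized if and only if $p$ belongs to $\Delta_t:=\{p\in\Delta:\max_ip_i\le t\}$, which is non-empty for $t\ge1/n$.

Applied to the set of vertices of a polytope, NBR gives the following property.

\ax{VER}{Vertex Selection}{If $S$ is a polytope, then $f(S)$ contains a vertex of $S$.}

In the next two lemmas, $f$ satisfies NBR, CONV, WPO and WC. The first is our substitute for a revealed preference argument.

\begin{lemma}\label{lem:two}
Let $S$ and $T$ be normalized, $u\in f(S)\cap\hat T$ and $v\in f(T)\cap\hat S$. Then $\frac12(u+v)\notin\intr\hat S\cap\intr\hat T$.
\end{lemma}

\begin{proof}
The problem $R=\hat S\cap\hat T$ is convex and normalized, and both $\conv S$ and $\conv T$ dominate it. By NBR and WC, $u,v\in f(R)$. By CONV, their midpoint is in $f(R)$. By WPO, it is not in the interior of $R$.
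\end{proof}

The second lemma says that one interior choice from a budget set already constrains how points on the two sides of its frontier are compared.

\begin{lemma}\label{lem:above}
Let $p\in\Delta_t$, suppose that $f(B(p,t))$ contains a point $z\in(0,1)^n$, and let $v\in K$ satisfy $p\cdot v>t$. Put
\[
P_s=\conv\bigl(E\cup B(p,s)\cup\{v\}\bigr).
\]
For all $s<t$ close enough to $t$, $f(P_s)$ contains $v$ or some $e_i$ with $p_i=t$.
\end{lemma}

\begin{proof}
For small $\eta>0$, the point $z'=z+\eta(z-v)$ lies in $(0,1)^n$ and satisfies $p\cdot z'<t$. Let $p\cdot z'<s<t$. Then $z'\in\intr P_s$. As $z$ lies strictly between $z'$ and $v$, also $z\in\intr P_s$.

By VER, $f(P_s)$ contains a vertex $u$. If $u$ is none of the points in the statement, then $p\cdot u<t$. In that case $u\in B(p,t)$, and $\frac12(u+z)$ is interior to both $P_s$ and $B(p,t)$. This contradicts Lemma \ref{lem:two}.
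\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ru}]
Let $S$ be normalized, $p=\one/n$ and $r=\max_{x\in S}p\cdot x\in[1/n,1]$.

First, assume ESYM and suppose that some $u\in f(S)$ has $p\cdot u<r$. If $r=1/n$, then $\conv S=\conv E$. By NBR, $u\in f(\conv E)$, contrary to WPO. So we can choose $t$ with $\max\{p\cdot u,1/n\}<t<r$, and $v\in\intr\hat S$ with $p\cdot v>t$. By ESYM and WPO, $t\one\in f(B(p,t))$. Since $p_i<t$ for all $i$, Lemma \ref{lem:above} gives $v\in f(P_s)$ for some $s\in(p\cdot u,t)$. Note that $u\in P_s$.

Consider the open segment between $u$ and $v$. It lies in $\intr\hat S\subseteq(0,1)^n$. Its points near $u$ are therefore interior to $B(p,s)$, so by convexity the whole open segment is interior to $P_s$. This contradicts Lemma \ref{lem:two} for $S$ and $P_s$, and proves (i).

Second, assume WSYM. By Proposition \ref{prop:weaker} and (i), it remains to show that $\RU(S)\subseteq f(S)$. If $r=1$, then $\RU(S)=\{\one\}$ and we are done. Let $r<1$. By VER and (i), $f(B(p,r))$ contains a vertex of $F(p,r)$. A vertex of $F(p,r)$ has at most one coordinate in $(0,1)$, since otherwise utility could be transferred in both directions between two agents. As their coordinates sum to $nr$, these vertices are permutations of each other. By WSYM and CONV, $F(p,r)\subseteq f(B(p,r))$. By WC, $\RU(S)=S\cap F(p,r)\subseteq f(S)$. The converse in (ii) is clear.
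\end{proof}

The following two-agent examples show the limits of the theorem. Each satisfies NBR, CONV, PO and INV, and differs from $\RU$.

\begin{enumerate}[label=(\arabic*)]
\item \emph{The inclusion in (i) can be strict.} Among the RU-optimal points, select those that maximize $\min\{u_1-u_2,0\}$. This solution satisfies ESYM and even WIIA, but it selects only $e_1$ from $E$.

\item \emph{The other inclusion in WIIA cannot replace WC.} Let $a$ and $b$ be the largest and smallest values of $u_1-u_2$ on $\RU(S)$. Select the RU-optimal point that attains $a$ if $a+b>0$, the one that attains $b$ if $a+b<0$, and all of $\RU(S)$ if $a+b=0$. Then WSYM holds, and the hypotheses of WIIA imply $f(T)\subseteq f(S)$.

\item \emph{Independence of rejected alternatives cannot replace WC.} Let $G$ be the smallest face of $\conv S$ that contains the maximizer of $u_1u_2$ over $\conv S$, and select $S\cap G$. Then WSYM holds. Since $G=\conv(S\cap G)$, we have $f(T)=f(S)$ whenever $f(S)\subseteq T\subseteq S$. But the solution selects the whole Pareto frontier of the triangle $Q=\conv\{0,(1,0),(\frac14,1)\}$.

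\item \emph{In WC, domination cannot be replaced by inclusion.} Every normalized $S\subseteq Q$ contains $(1,0)$ and $(\frac14,1)$. From such an $S$, select all its points on the segment between these two, and otherwise select $\RU(S)$. Then WSYM holds, and so does WC for all pairs with $T\subseteq S$.
\end{enumerate}

\section{Other Rational Solutions}

\subsection{Implicit Relative Utilitarian Solutions}

We now drop symmetry altogether and impose the usual continuity axiom for set-valued solutions, as in \citet{kaneko} and \citet{nakamura}.

\ax{UHC}{Upper Hemicontinuity}{If problems $S_k$ converge to a problem $S$ in the Hausdorff metric, $u_k\in f(S_k)$ and $u_k\to u$, then $u\in f(S)$.}

Let $t_0\in[1/n,1)$, and let $w:[t_0,1)\to\Delta$ be continuous with $w(t)\gg0$ for all $t$. Write $B_t=B(w(t),t)$ and $F_t=F(w(t),t)$. We call $w$ a \emph{schedule} if
\begin{enumerate}[label=(S\arabic*)]
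\item $B_s\subseteq B_t$ whenever $s<t$,
\item $\bigcup_tB_t=K\setminus\{\one\}$,
\item $\max_iw_i(t)\le t$ for all $t$, with equality if and only if $t=t_0$.
\end{enumerate}
A schedule is \emph{strict} if the frontiers $F_t$ are pairwise disjoint. One should think of $w(t)$ as the bargaining weights at welfare level $t$. Condition (S3) fixes the lowest level that matters, since every normalized problem offers outcomes at least as good as each $e_i$.

For a normalized problem with $\one\notin S$, define
\[
\tau(S)=\min\{t\in[t_0,1):S\subseteq B_t\},\qquad f^w(S)=\argmax_{u\in S}\ w(\tau(S))\cdot u.
\]
If $\one\in S$, let $\tau(S)=1$ and $f^w(S)=\{\one\}$. We call $f^w$ an \emph{implicit relative utilitarian solution}. Appendix \ref{app:suff} shows that it is well defined, and that $f^w(S)=S\cap F_{\tau(S)}$ when $\one\notin S$. Thus the attained welfare $t=\tau(S)$ solves $t=\max_{u\in S}w(t)\cdot u$.

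The class is infinite-dimensional. Take any strictly positive $w:[0,1]\to\Delta$ with $\|w(t)-w(s)\|_1\le c|t-s|$ for some $c<2$. For every $u\in K$, the function $t\mapsto w(t)\cdot u-t$ is strictly decreasing. Hence $w$ is a strict schedule on $[t_0,1)$, where $t_0$ solves $\max_iw_i(t)=t$.

A \emph{winner-take-all} outcome of $S$ is a point of the form $m_i(S)e_i$.

\begin{theorem}\label{thm:implicit}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $f$ satisfies NBR, CONV, PO, INV, WIIA and UHC if and only if $f=f^w$ for a strict schedule $w$.
\item For every schedule $w$, $f^w$ satisfies NBR, CONV, PO, INV, WC and UHC. Conversely, if $f$ satisfies these axioms, then there is a unique schedule $w$ such that $f^w(S)\subseteq f(S)$ for all $S$. Moreover, $f(S)=f^w(S)$ unless $f^w(S)$ contains a winner-take-all outcome.
\end{enumerate}
\end{theorem}

The proof is in Appendices \ref{app:suff} and \ref{app:nec}. The idea is to treat $f(B(p,t))$ as the demand at prices $p$ of a consumer with endowment $t\one$. For $t$ near 1, a fixed-point argument gives prices at which an interior point is demanded. Lemma \ref{lem:above} and UHC then show that the entire frontier is demanded, and Lemma \ref{lem:two} shows that two such frontiers cannot cross. We then lower $t$ and show that the construction continues until the frontier reaches a unit vector.

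The next proposition shows that both qualifications in the theorem are needed.

\begin{proposition}\label{prop:limits}
The exception in Theorem \ref{thm:implicit}(ii) cannot be removed. Furthermore, there is a solution that satisfies NBR, CONV, PO, INV and WIIA and neither contains nor is contained in any $f^w$.
\end{proposition}

\begin{proof}
For the first claim, let $n=2$ and $w\equiv(\frac23,\frac13)$. For normalized $S\subseteq\conv E$, let $f(S)=\{u\in S:u_1+u_2=1\}$, and let $f(S)=f^w(S)$ otherwise. Then $f$ contains $f^w$ and differs from it at $E$. Among normalized problems, the condition $S\subseteq\conv E$ is preserved by limits and by passing to a dominated problem, and it holds for $S$ if and only if it holds for $\conv S$. So $f$ satisfies the axioms in (ii).

For the second claim, let $V:K\to\mathbb R$ be continuous, convex and strictly increasing in each coordinate. Let $f$ select the lexicographically largest maximizer of $V$. Then PO, CONV and WIIA are immediate. NBR holds because every maximizer of $V$ over $\conv S$ is a mixture of maximizers over $S$. Being single-valued, $f$ contains no $f^w$. Now take $V(u)=\sum_iu_i^2$ and $S=\{u\in K:V(u)\le1\}$. If $V(u)=1$ and $\varepsilon>0$, then $f(S\cup\{u^\varepsilon\})=\{u^\varepsilon\}$. If $f$ were contained in $f^w$, then UHC would put all such $u$ in $f^w(S)$. This is impossible, as they do not lie in one hyperplane.
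\end{proof}

\subsection{Asymmetric Relative Utilitarian Solution}

Constant schedules give the \emph{asymmetric relative utilitarian} (ARU) solutions, which maximize $\sum_iq_iu_i/m_i(S)$ for fixed weights $q\gg0$. Either of the following axioms singles them out. The first is due to \citet{peitler}. The second extends WC to proportional changes of the utopian point, following the restricted IIA of \citet{dubra}.

\ax{I}{Independence}{Let $u,v\in f(S)$ and $x\in[0,1]$, and put $u'=xm(S)+(1-x)u$ and $v'=xm(S)+(1-x)v$. Then $u',v'\in f(S\cup\{u',v'\})$.}
\ax{PC}{Proportional Contraction}{If $S$ dominates $T$ and $m(T)$ is a multiple of $m(S)$, then $f(S)\cap T\subseteq f(T)$.}

\begin{theorem}\label{thm:aru}
Let $f$ satisfy NBR, CONV, PO, INV, WC and UHC. The following are equivalent: (a) $f$ satisfies I, (b) $f$ satisfies PC, (c) $f$ is an ARU solution.
\end{theorem}

The proof is in Appendix \ref{app:aru}. Compared with \citet[Theorem 3]{peitler}, WIIA is replaced by contraction, and in (b) Axiom I is not used. His continuity axiom differs from ours, however, so we do not claim that this result contains his.

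\subsection{Convex Bargaining Sets}

On the domain of convex problems, NBR is vacuous. Its consequence VER is not. It says that among all lotteries over finitely many outcomes, some sure outcome is optimal. The Nash solution violates VER, but satisfies the other axioms of Theorem \ref{thm:ru} on this domain.

\begin{proposition}
Theorems \ref{thm:ru} and \ref{thm:implicit} hold for solutions defined only on convex problems, with VER in place of NBR.
\end{proposition}

\begin{proof}
The proofs use NBR only through VER and to pass from $S$ to $\conv S$. If the given problems are convex, then so are all auxiliary problems in Proposition \ref{prop:weaker}, in the two lemmas and in the proofs of the two theorems.
\end{proof}

\section{Conclusion}

The axioms on randomization do more than the original characterization reveals. Together with contraction, they lead to the RU solution without the assumption that the arbitrator ranks the alternatives. Symmetry turns out to play two separate roles: it produces ties, and it equalizes the weights. Continuity can take over the first role, and the freedom that then remains under weak IIA is exactly a strict schedule of weights.

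We have not classified the solutions that are neither symmetric nor continuous. The proof of Proposition \ref{prop:limits} shows that every continuous, convex and strictly increasing welfare function generates one, so these solutions cannot be described by a schedule.

\begin{appendices}

\section{}\label{app:suff}

We show that $f^w$ is well defined and satisfies the axioms in Theorem \ref{thm:implicit}. All problems are normalized. This also suffices for UHC, since $m$ is continuous.

Let $O_t=\{u\in K:w(t)\cdot u<t\}$. A point $u\in K$ is in $O_t$ if and only if $u^\varepsilon\in B_t$ for some $\varepsilon>0$. By (S1) and (S2), the relatively open sets $O_t$ therefore increase with $t$ and cover $K\setminus\{\one\}$.

Let $\one\notin S$. By compactness, $S\subseteq B_t$ for some $t$, and by continuity of $w$ there is a least such $t$. If $\tau(S)>t_0$, then $S$ meets $F_{\tau(S)}$ by minimality. If $\tau(S)=t_0$, take $i$ with $w_i(t_0)=t_0$. The only point of $B_{t_0}$ with $u_i=1$ is $e_i$, so $e_i\in S\cap F_{t_0}$. In both cases,
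\begin{equation}\label{eq:face}
f^w(S)=S\cap F_{\tau(S)}.
\end{equation}
By (S3), $f^w(S)$ contains a winner-take-all outcome if and only if $\tau(S)=t_0$. Since the sets $O_t$ increase, we also have
\begin{equation}\label{eq:touch}
S\subseteq B_t\quad\Longrightarrow\quad S\cap F_t\subseteq f^w(S).
\end{equation}

INV holds by definition, and PO holds because the weights are positive. NBR and CONV follow from $\tau(\conv S)=\tau(S)$. WC and WIIA are trivial when $\one\in S$. Otherwise, any $T$ dominated by $S$ lies in $B_{\tau(S)}$, so \eqref{eq:touch} gives WC. If $w$ is strict, $T\subseteq S$ and $u\in f^w(S)\cap T$, then $u\in F_{\tau(S)}\cap F_{\tau(T)}$ by WC. Hence $\tau(S)=\tau(T)$, and \eqref{eq:face} gives WIIA.

For UHC, let $S_k\to S$ and $u_k\to u$ with $u_k\in f^w(S_k)$. Then $u\in S$, and we may assume that $\tau(S_k)\to t$. If $t<1$, then $S\subseteq B_t$ and $u\in F_t$, so \eqref{eq:touch} applies. If $t=1$, then for each $s$ we have $u_k\notin O_s$ for large $k$. Thus $u$ lies in no $O_s$, so $u=\one\in f^w(S)$.

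\section{}\label{app:nec}

We prove the remaining claims of Theorem \ref{thm:implicit}. Let $f$ satisfy NBR, CONV, PO, INV, WC and UHC. We use three facts about budget sets.
\begin{enumerate}[label=(B\arabic*)]
\item $B(p,t)$ is Hausdorff continuous in $(p,t)$. Indeed, $\lambda B(p,t)\subseteq B(p',t')$ for $\lambda=\min\{1,t'/(t+\|p-p'\|_1)\}$. Also, $tK\subseteq B(p,t)$, so $B(p,t)\to K$ uniformly in $p$ as $t\to1$.
\item If $B(p,t)\subseteq B(q,t)$, then $p=q$. This is because both frontiers pass through the interior point $t\one$ of $K$.
\item $f(B(p,t))\subseteq F(p,t)$. Any other point $u$ of the budget set is Pareto dominated by a feasible $u^\varepsilon$.
\end{enumerate}
Call $(p,t)$ \emph{balanced} if $t\in[1/n,1)$, $p\in\Delta_t$ and $f(B(p,t))=F(p,t)$. A balanced pair has $p\gg0$, since $p_i=0$ would put both $t\one$ and $t\one+(1-t)e_i$ in $F(p,t)$, contrary to PO.

\begin{lemma}\label{lem:sep}
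Let $(p,t)$ be balanced, and let $S$ be normalized with $S\not\subseteq B(p,t)$. Then $p\cdot u\ge t$ for all $u\in f(S)$.
\end{lemma}

\begin{proof}
Choose $v\in\intr\hat S$ with $p\cdot v>t$. The point $z=tv/(p\cdot v)$ is interior to $\hat S$ and is selected from $B(p,t)$. If $u\in f(S)$ and $p\cdot u<t$, then $\frac12(u+z)$ is interior to both $\hat S$ and $B(p,t)$. This contradicts Lemma \ref{lem:two}.
\end{proof}

\begin{lemma}\label{lem:nest}
If $(p,s)$ and $(q,t)$ are balanced and $s\le t$, then $B(p,s)\subseteq B(q,t)$. In particular, $p=q$ if $s=t$. Any limit $(p,t)$ of balanced pairs with $t<1$ is balanced.
\end{lemma}

\begin{proof}
If the inclusion fails, Lemma \ref{lem:sep} gives $q\cdot u\ge t$ for all $u\in F(p,s)$. Taking $u=s\one$ shows that $s=t$. Then $q\cdot u$ attains its minimum over $F(p,t)$ at the relative interior point $t\one$, so it is constant on $F(p,t)$. Thus $p=q$, and the inclusion holds after all. The second claim follows from (B2).

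Let balanced pairs $(p_k,t_k)$ converge to $(p,t)$ with $t<1$, and let $v\in F(p,t)$. If $p_k\cdot v\ge t_k$, put $v_k=t_kv/(p_k\cdot v)$. Otherwise put $v_k=v^\varepsilon$ with $\varepsilon=(t_k-p_k\cdot v)/(1-p_k\cdot v)$. Then $v_k\in F(p_k,t_k)$ and $v_k\to v$. By (B1) and UHC, $v\in f(B(p,t))$. Now use (B3).
\end{proof}

Call $t$ \emph{regular} if there is a balanced pair $(p,t)$ with $\max_ip_i<t$.

\begin{lemma}\label{lem:spread}
Let $p\in\Delta_t$. If $f(B(p,t))$ contains a point of $(0,1)^n$ and no unit vector, then $t$ is regular.
\end{lemma}

\begin{proof}
Let $v\in F(p,t)$ and $v_k=v^{1/k}$, so that $p\cdot v_k>t$. By Lemma \ref{lem:above}, there are $s_k\to t$ such that $f$ selects $v_k$ or a unit vector from
\[
R_k=\conv\bigl(E\cup B(p,s_k)\cup\{v_k\}\bigr).
\]
We have $R_k\to B(p,t)$. By UHC, a unit vector can be selected only for finitely many $k$. So $v_k\in f(R_k)$ for large $k$, and UHC gives $v\in f(B(p,t))$. Hence $(p,t)$ is balanced. As $F(p,t)$ then contains no unit vector, $\max_ip_i<t$.
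\end{proof}

\begin{lemma}\label{lem:exist}
There is a $t_0\in[1/n,1)$ such that every $t\in(t_0,1)$ is regular and some balanced pair $(q,t_0)$ has $\max_iq_i=t_0$.
\end{lemma}

\begin{proof}
First, fix $t\in[1/n,1)$ and consider the correspondence
\[
(p,u)\ \mapsto\ \Bigl(\argmax_{p'\in\Delta_t}\,p'\cdot u\Bigr)\times f(B(p,t))
\]
from the compact convex set $\Delta_t\times K$ to itself. Its values are non-empty and, by CONV, convex. Its graph is closed by (B1) and UHC. By the theorem of \citet{kakutani}, such a correspondence has a fixed point. With (B3), we obtain $p(t)\in\Delta_t$ and $z(t)\in f(B(p(t),t))$ such that
\begin{equation}\label{eq:fix}
p\cdot z(t)\le p(t)\cdot z(t)=t\qquad\text{for all }p\in\Delta_t.
\end{equation}

Second, we show that all $t$ near 1 are regular. By PO, $f(K)=\{\one\}$. By (B1) and UHC, for $t$ near 1 every point of $f(B(p(t),t))$ is strictly positive, and so is not a unit vector. Suppose that $z_i(t)=1$ for some $i$. The vector with $p_i=t$ and $p_j=(1-t)/(n-1)$ for $j\ne i$ lies in $\Delta_t$ and has $p\cdot z(t)>t$, contrary to \eqref{eq:fix}. So $z(t)\in(0,1)^n$, and Lemma \ref{lem:spread} applies.

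Third, let $t_0$ be the least $s\in[1/n,1)$ such that all $t\in(s,1)$ are regular. By compactness of $\Delta$ and Lemma \ref{lem:nest}, there is a balanced pair $(q,t_0)$. Suppose that $\max_iq_i<t_0$. Then $t_0$ is regular and $t_0>1/n$. For $t\in(\max_iq_i,t_0)$ we have $q\in\Delta_t$, so $q\cdot z(t)\le t<t_0$ by \eqref{eq:fix}. Lemma \ref{lem:sep} now forces
\[
B(p(t),t)\subseteq B(q,t_0).
\]
By (B1) and (B2), $p(t)\to q$ as $t\uparrow t_0$. Thus, for all $t<t_0$ near $t_0$, we have $0<p_i(t)<t$ for every $i$. A small amount of weight can then be moved between any two coordinates of $p(t)$ without leaving $\Delta_t$. By \eqref{eq:fix}, the coordinates of $z(t)$ are equal, so $z(t)=t\one$. Moreover, $F(p(t),t)$ contains no unit vector. By (B3) and Lemma \ref{lem:spread}, all these $t$ are regular. This contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:implicit}]
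First, we construct the schedule. By Lemmas \ref{lem:nest} and \ref{lem:exist}, for each $t\in[t_0,1)$ there is a unique $w(t)$ such that $(w(t),t)$ is balanced. The map $w$ is strictly positive and satisfies (S1) and (S3). It is continuous because its graph is closed in $[t_0,1)\times\Delta$. For (S2), clearly $\one$ lies in no $B_t$. Conversely, let $u\in K$ lie in no $B_t$. Then $t<w(t)\cdot u\le1$, so the points $tu/(w(t)\cdot u)\in f(B_t)$ converge to $u$ as $t\to1$. By (B1) and UHC, $u\in f(K)=\{\one\}$.

Second, we compare $f$ and $f^w$ on a normalized problem $S$. If $\one\in S$, they agree by PO. Otherwise $S\subseteq B_{\tau(S)}$, and WC and \eqref{eq:face} give $f^w(S)\subseteq f(S)$. Suppose that $\tau(S)>t_0$ and $u\in f(S)$. For $t_0\le s<\tau(S)$ we have $S\not\subseteq B_s$, so $w(s)\cdot u\ge s$ by Lemma \ref{lem:sep}. Letting $s\uparrow\tau(S)$ gives $u\in F_{\tau(S)}$. Therefore
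\begin{equation}\label{eq:agree}
f(S)=f^w(S)\qquad\text{whenever }\tau(S)>t_0.
\end{equation}

Third, suppose that $f$ also contains $f^{w'}$. By \eqref{eq:touch} and (B3), every pair $(w'(t),t)$ is balanced. So $w'=w$ where both are defined, and by (S3) they have the same domain. Together with Appendix \ref{app:suff}, this proves (ii).

Finally, let $f$ satisfy the axioms in (i). By Proposition \ref{prop:weaker}, it satisfies WC, so the above applies. For normalized $S$ with $\one\notin S$, WIIA gives $f(S)=S\cap f(B_{\tau(S)})=f^w(S)$. If $F_s$ and $F_t$ had a common point for some $s<t$, then WIIA would give $f(B_s)=F_t\cap B_s$. But $s\one$ is in $f(B_s)$ and not in $F_t$. So $w$ is strict, which proves (i).
\end{proof}

\section{}\label{app:aru}

We prove Theorem \ref{thm:aru}. It is immediate that (c) implies (a) and (b). For the converses, let $w$ be the schedule of $f$, let $q=w(t_0)$, and fix $i$ with $q_i=t_0$. Call a normalized problem \emph{low} if $\tau(S)=t_0$. By Appendix \ref{app:suff}, $e_i\in f^w(S)\subseteq f(S)$ for every low $S$. In view of \eqref{eq:agree}, it suffices to show that $w$ is constant and that $q\cdot u=t_0$ whenever $S$ is low and $u\in f(S)$.

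Assume (a). Given $t\in(t_0,1)$, choose $x\in(0,1)$ with $(t_0\one)^x=t\one$. Let $u\in F_{t_0}$. By I, both $u^x$ and $t\one$ are selected from $B_{t_0}\cup\{u^x,t\one\}$. This problem is not low, so by \eqref{eq:agree} the two points lie on a common frontier, which must be $F_t$. Thus $w(t)\cdot u=t_0$ for all $u\in F_{t_0}$, and $w(t)=q$. Now let $S$ be low and $u\in f(S)$. By I, both $u^{1/2}$ and $e_i^{1/2}$ are selected when they are added to $S$. The enlarged problem is not low, so $q\cdot u^{1/2}=q\cdot e_i^{1/2}$. Hence $q\cdot u=t_0$.

Assume (b). Given $t\in(t_0,1)$, let $\lambda=t_0/t$. Then $\lambda B(q,t)\subseteq B_{t_0}$ and $\lambda F(q,t)\subseteq F_{t_0}$. By PC, INV and (B3), $(q,t)$ is balanced, so $w(t)=q$. Now let $S$ be low, and suppose that $u\in f(S)$ has $q\cdot u<t_0$. Then $u_i<1$, and by PO $u_j>0$ for some $j\ne i$. Put
\[
y=\tfrac12u+\tfrac12e_i,\qquad y'=\tfrac14u+\tfrac34e_i,\qquad \mu=y'_i,\qquad T=\mu^{-1}\bigl(\hat S\cap\mu K\bigr).
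\]
The problem $T$ is normalized and contains $y/\mu$ and $y'/\mu$. By NBR and CONV, $y\in f(\conv S)$, so $y/\mu\in f(T)$ by PC and INV. Since $y'/\mu$ Pareto dominates $e_i$, $T$ is not low. By \eqref{eq:agree}, $y/\mu$ maximizes $q\cdot x$ over $x\in T$. But $q\cdot y<q\cdot y'$, a contradiction.\qed

\end{appendices}

\end{document}
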